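\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\HS}{\mathcal S}

\begin{document}

\title{Self-tuning regulation without the positive real condition, with applications to ARMAX systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimality proofs for self-tuning regulators rest on a positive real condition on the unknown noise polynomial, or on prior knowledge with which this condition can be enforced. This paper removes the condition. We construct a regulator from a Tikhonov-regularized Yule--Walker estimator with a growing number of lags. It knows only the delay of the plant and uses no probing signal. For every minimum phase plant and every disturbance sequence, its cost exceeds that of any linear controller designed with full knowledge by an explicit remainder. In particular, it is stable and optimal for all multivariable minimum phase ARMAX systems, even if the noise polynomial has zeros on the unit circle. Without such zeros, its regret is polylogarithmic for bounded or Gaussian noise. A second regulator attains the optimal order $\log n$ for bounded noise and every noise polynomial.
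\end{abstract}

\noindent{\small\textit{MSC 2020 subject classifications:} 93C40, 93E35, 62M10}

\noindent{\small\textit{Keywords:} adaptive control; ARMAX; inverted representation; positive real condition; regret}

\section{Introduction}

A basic problem of adaptive control is to make the output of an unknown ARMAX system
\begin{equation}\label{armax}
A(z)y_t=B(z)u_{t-d}+C(z)w_t
\end{equation}
follow a reference signal. Here $z$ is the backward shift, $u_t$ the input, $d$ the delay and $(w_t)$ a martingale difference noise. The \emph{self-tuning regulator} of \citet{AW73} fits a predictor to the past data and chooses the input for which the predicted output equals the reference. Such a scheme is \emph{stable} if inputs and outputs have bounded average power, and \emph{optimal} if its average squared tracking error is asymptotically that of the minimum variance controller for the true system. See \citet{CG91} for a monograph.

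\citet{Lj77} found that convergence of these schemes hinges on a \emph{positive real condition} and can fail without it. For scalar systems with unit delay, the condition reads
\begin{equation}\label{spr}
\operatorname{Re}\,C(z)^{-1}>\tfrac12\qquad\text{or}\qquad \operatorname{Re}\,C(z)>0,\qquad |z|=1,
\end{equation}
for least squares and gradient schemes, respectively. Under conditions of this type, stability and optimality were proved by \citet{GRC81} and \citet{KP87} for gradient schemes, by \citet{GC91} for extended least squares, and by \citet{RK94} for a range of schemes with general delay. Logarithmic bounds on the accumulated excess cost, or \emph{regret}, are due to \citet{LW87}, \citet{LY91} and \citet{Guo95}. They require knowledge of the orders, and they use probing inputs or identifiability conditions.

Condition \eqref{spr} concerns an unknown polynomial and already fails for simple moving averages of order two. Much less is known in its absence. \citet{Pr84} and \citet{PLK89} proved stability without it, given prior information that includes the sign of the leading input coefficient and a lower bound on its size, but they needed it for optimality. \citet{SF82} showed that overparametrization can restore \eqref{spr}. The order needed depends on the unknown $C$, and no order suffices if $C$ has a zero on the unit circle. \citet{GH89} and \citet{HG90} avoided the condition by long autoregressions, for the purpose of identification. To the best of our knowledge, it has remained open whether one regulator can be stable and optimal for every noise polynomial.

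Online learning offers related results that need no noise model. They include logarithmic or polylogarithmic regret for prediction without control \citep{AHMS13,PZ26}. For the control of unknown plants, randomized exploration gives regret of order about $n^{1/2}$ or $n^{2/3}$ for general classes of convex costs \citep{Si20,CH21}. The order $n^{1/2}$ is unavoidable when inputs are penalized \citep{SF20}, which they are not in the tracking problem.

This article answers the question in the affirmative. We take up the approach by which \citet{KRA24} estimate invertible processes: pass to the inverted representation, truncate it at a growing lag, and solve the approximate Yule--Walker equation with Tikhonov regularization. The noise polynomial then never has to be estimated. In closed loop, however, the data are neither stationary nor sufficiently exciting, the plant may be unstable, and the estimated input gain may be singular. We therefore do not aim at consistency. Instead, we choose the input so that the tracking error makes an obtuse angle with its own forecast. This forces the empirical cross-covariance in the Yule--Walker equation to be small along every path, which turns out to be enough for optimality.

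Several tools come from elsewhere. The signals are kept in check by a dead-zone estimator in the tradition of \citet{Eg79} and \citet{FFY81}. The choice of the input by a fixed point argument is akin to the defensive forecasting of \citet{VTS05}. The least squares calculation is that of \citet{Vo01} and \citet{AzW01}, and delays are handled by interlacing, as in \citet{GRC81}.

Section \ref{s:prelim} fixes the notation and the model. Section \ref{s:main} defines the regulator and bounds its cost for arbitrary disturbances. Sections \ref{s:armax}--\ref{s:stat} treat ARMAX systems and stationary disturbances. Section \ref{s:end} discusses limitations, and Appendix \ref{s:proofs} contains all proofs.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, $\|\cdot\|$ and $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms, and $\I$ for the identity. In a Hilbert space, $\Pi_a$ is the metric projection onto the closed ball of radius $a$ about the origin. Vectors and matrices are padded with zeros where needed.

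All signals vanish at times $t\le0$. A formal power series $G=\sum_{j\ge0}G_jz^j$ with real matrix coefficients therefore acts on signals through the finite sums $(Gx)_t=\sum_jG_jx_{t-j}$, and products of series correspond to compositions. We put $\|G\|_1\coloneqq\sum_j\|G_j\|$ and identify $G$ with the row $(G_0\;G_1\;\cdots)$, so that $\|G\|_\HS^2=\sum_j\|G_j\|_\HS^2$. Unless indicated otherwise, $c$ denotes constants that depend only on the plant $(A,B,d)$ and on the number $\varepsilon>0$ in the statement at hand.

\subsection{The plant and its inverted representations}

We consider the plant
\begin{equation}\label{plant}
(Ay)_t=(Bu)_{t-d}+v_t,\qquad t\ge1,
\end{equation}
with delay $d\ge1$ and with output $y_t$, input $u_t$ and disturbance $v_t$ in $\R^m$.

\begin{assumption}\label{a:plant}
It holds that $\|A\|_1+\|B\|_1<\infty$, $A_0=\I$, and $\det B(z)\ne0$ for $|z|\le1$.
\end{assumption}

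The last requirement is the usual \emph{minimum phase} condition, under which the minimum variance controller for a known plant has well-behaved inputs. Stability of $A$ is not assumed. By Wiener's lemma, $\|B^{-1}\|_1<\infty$, and hence
\begin{equation}\label{minphase}
u_{t-d}=\big(B^{-1}(Ay-v)\big)_t,\qquad \sum_{t\le n}|u_{t-d}|^2\le c\sum_{t\le n}\big(|y_t|^2+|v_t|^2\big).
\end{equation}

At time $t\ge1$, the controller has seen $y_1,\dots,y_t$ and the reference values $r_1,\dots,r_{t+d}$, and it selects $u_t$. It knows $m$ and $d$, and nothing else about \eqref{plant}. We define
\[
\xi_t\coloneqq y_t-r_t,\qquad X_t\coloneqq(y_t,u_t)\in\R^{2m},\qquad X_t^{[L]}\coloneqq(X_t,X_{t-1},\dots,X_{t-L+1}),
\]
and measure the size of the external and internal signals by
\[
V_n\coloneqq\max_{t\le n}\max\{1,|v_t|,|r_t|\},\qquad S_n\coloneqq\max_{t\le n}\max\{|y_t|,|X_{t-d}|\}.
\]

A formal series $F$ is \emph{admissible} if $FA=\I-z^dG$ for some series $G$. Equivalently, $F$ agrees modulo $z^d$ with the Taylor polynomial $T$ of $A^{-1}$ of degree $d-1$. For $d=1$ this just means $F_0=\I$. Applying $F$ to \eqref{plant} gives the \emph{inverted representation}
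\begin{equation}\label{inv}
y_{t+d}=\sum_{j\ge0}\psi_jX_{t-j}+(Fv)_{t+d},\qquad \Psi_F=\sum_{j\ge0}\psi_jz^j\coloneqq(G,\;FB),
\end{equation}
valid for all integers $t$. We denote its tail by $\tau_F(L)\coloneqq\sum_{j\ge L}\|\psi_j\|$.

The coefficient of $u_t$ in \eqref{inv} is the invertible matrix $B_0$. A designer who knows the plant can thus make the sum in \eqref{inv} equal to $r_{t+d}$ and obtain the tracking error $Fv$. Conversely, the response of $y$ to $v$ under any causal linear time-invariant feedback is admissible, because feedback takes $d$ steps to act. The sums $\sum_t|(Fv)_t|^2$ are therefore the natural benchmarks.

\section{Regulation under arbitrary disturbances}\label{s:main}

This section involves no probability. The sequences $(v_t)$ and $(r_t)$ are arbitrary.

The regulator has two parts. The first is a rough predictor, called the \emph{guard}. Its state consists of a counter $k_t$, a radius $M_t$ and a row $\Theta_t$ of $\rho_t$ matrices of size $m\times2m$, where
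\[
\rho_t\coloneqq\big\lceil(1+k_t)^{1/5}\big\rceil .
\]
Let $\Gamma_t$ be the block of $\Theta_t$ that multiplies $u_t$, and let $U_t$ be an orthogonal matrix with $\Gamma_t=U_t(\Gamma_t^\top\Gamma_t)^{1/2}$. The guard's forecast of $y_{t+d}$, as a function of the input $u_t=u$ still to be chosen, is
\[
g_t(u)\coloneqq\Theta_tX_t^{[\rho_t]}+\rho_t^{-1}U_tu .
\]
This map is affine, and its linear part has an inverse of norm at most $\rho_t$.

For $t\le d$, we set $(k_t,M_t,\Theta_t)=(0,1,0)$. For $t>d$, the error $e_t\coloneqq y_t-g_{t-d}(u_{t-d})$ is computed before $u_t$ is chosen. If $|e_t|\le M_{t-1}$, the state is left unchanged. Otherwise there is an \emph{alarm} at time $t$, and
\begin{equation}\label{update}
k_t=k_{t-1}+1,\qquad M_t=2|e_t|,\qquad
\Theta_t=\Pi_{\rho_t}\Big(\Theta_{t-1}+\frac{e_tx^\top}{\rho_t|e_t||x|}\Big),\quad x=X_{t-d}^{[\rho_t]}.
\end{equation}
The projection refers to $\|\cdot\|_\HS$, and the fraction is read as zero if $x=0$.

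The second part is a \emph{forecaster}, that is, a sequence of continuous maps $f_t\colon\R^m\to\R^m$, each determined by the data available at time $t$. The value $f_t(u)$ is its forecast of $y_{t+d}$ if $u_t=u$. We project this forecast onto the ball $\mathcal B_t(u)$ of radius $M_t$ about $g_t(u)$ and equate the result to the reference. Thus $u_t$ is a solution $u$ of
\begin{equation}\label{control}
g_t(u)+\Pi_{M_t}\big(f_t(u)-g_t(u)\big)=r_{t+d}.
\end{equation}

\begin{proposition}\label{p:guard}
Let Assumption \ref{a:plant} hold, and let $(f_t)$ be any forecaster. Then \eqref{control} has a solution at every time. Whichever solutions are used, the following is true for all $n\ge1$ and $\varepsilon>0$.
\begin{itemize}
\item[\textnormal{(a)}] $M_n+S_n\le cV_n^{1+\varepsilon}$ and $k_n\le\log_2M_n$.
\item[\textnormal{(b)}] For all but at most $dk_n$ of the times $t\in\{1,\dots,n-d\}$,
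\begin{equation}\label{obtuse}
\big\langle f_t(u_t)-r_{t+d},\,\xi_{t+d}\big\rangle\le0 .
\end{equation}
\end{itemize}
\end{proposition}

We now specify the forecaster. Let $(L_t)$ be a nondecreasing sequence of positive integers, and put
\[
\varphi_t\coloneqq\big(r_{t+d},X_t^{[L_t]}\big),\qquad I_t\coloneqq\{t-d,t-2d,\dots\}\cap[1,\infty).
\]
The empirical covariance and cross-covariance, both unnormalized, and the regularized Yule--Walker estimator are
\begin{equation}\label{yw}
\hat{\mathscr C}_t\coloneqq\sum_{s\in I_t}\varphi_s\varphi_s^\top,\qquad
\hat{\mathscr D}_t\coloneqq\sum_{s\in I_t}\xi_{s+d}\,\varphi_s^\top,\qquad
\hat\Psi_t\coloneqq\hat{\mathscr D}_t\big(\hat{\mathscr C}_t+\I\big)^{-1}.
\end{equation}
Earlier regressors are padded with zeros when the lag grows. The \emph{Yule--Walker regulator} is \eqref{control} with $f_t(u)\coloneqq r_{t+d}+\hat\Psi_t\varphi_t$, where $\varphi_t$ is evaluated at $u_t=u$.

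\begin{theorem}\label{t:main}
Let Assumption \ref{a:plant} hold, and let $\varepsilon>0$. For all sequences $(v_t)$ and $(r_t)$, all $n\ge2$, and all admissible $F$ with $\|F\|_1<\infty$, the Yule--Walker regulator satisfies
\[
\sum_{t=1}^n|y_t-r_t|^2\le\sum_{t=1}^n|(Fv)_t|^2+c\,\|F\|_1^2\,V_n^{2+\varepsilon}\Big(L_n\log n+\sum_{t=1}^n\tau_F(L_t)\Big).
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] The constant does not depend on $v$, $r$ or $F$, so $F$ may be chosen in hindsight. For a plant of finite order, nonzero initial conditions only change finitely many $v_t$ and are therefore covered.
\item[(b)] The ordinary certainty equivalence input, defined by $\hat\Psi_t\varphi_t=0$, solves \eqref{control} whenever it satisfies $|g_t(u)-r_{t+d}|\le M_t$. For $m=1$, these inputs $u$ form an interval. If $\hat\Psi_t\varphi_t$ has no zero there, one takes the endpoint with $g_t(u)-r_{t+d}=-M_t\operatorname{sign}(\hat\Psi_t\varphi_t)$. A singular estimate of the input gain causes no difficulty.
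\item[(c)] By rank-one updates, \eqref{yw} costs $\mathrm O(m^2L_t^2)$ arithmetic operations per step.
\end{itemize}
\end{remark}

\begin{example}
Let $d=1$, let $A$ and $B$ be polynomials, let $r$ be bounded, and let $v$ be a sum of finitely many sinusoids with unknown frequencies $\omega_i$. For $F=\prod_i(1-2z\cos\omega_i+z^2)\I$, the signal $Fv$ vanishes eventually. If $L_t\to\infty$, however slowly, Theorem \ref{t:main} gives $\sum_{t\le n}|y_t-r_t|^2=\mathrm O(L_n\log n)$.
\end{example}

\section{Consequences for ARMAX systems}\label{s:armax}

From now on the disturbance is random. We fix Borel rules for selecting $U_t$ and the solution of \eqref{control}, for instance the lexicographically smallest element of the respective compact set.

\begin{assumption}\label{a:poly}
$A$ and $B$ are polynomials satisfying Assumption \ref{a:plant}, and $(r_t)$ is bounded and deterministic. The lags satisfy $L_n/\log n\to\infty$ and $L_n=n^{\mathrm o(1)}$.
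\end{assumption}

\begin{assumption}\label{a:noise}
It holds that $v=Cw$, where $C$ is a polynomial with $C_0=\I$ and $\det C(z)\ne0$ for $|z|<1$. Further, $(w_t,\mathcal F_t)$ is a martingale difference sequence with $\sup_t\E(|w_t|^\beta\mid\mathcal F_{t-1})<\infty$ a.s.\ for some $\beta>2$.
\end{assumption}

The choice $L_n=\lceil\log^2(n+1)\rceil$ serves for all systems. The condition on $\det C$ allows zeros on the unit circle. It is only the normalization that makes $w$ the innovation of $v$, and every moving average spectrum of full rank has a factor of this kind.

Let $H$ be the Taylor polynomial of $A^{-1}C$ of degree $d-1$, and put $\bar w\coloneqq Hw$, so that $\bar w=w$ if $d=1$. The formal series $F^\circ\coloneqq HC^{-1}$ is admissible, and $F^\circ v=\bar w$. By \eqref{inv}, under any adapted control,
\[
\delta_t\coloneqq y_t-r_t-\bar w_t
\]
is determined by the data up to time $t-d$. Thus $\bar w_t$ is the part of the tracking error that no controller can remove, and the minimum variance controller achieves $\delta_t=0$ for $t>d$. The \emph{regret} is $R_n\coloneqq\sum_{t\le n}|\delta_t|^2$. We also put $W_n\coloneqq1+\max_{t\le n}|w_t|$.

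\subsection{Stability and optimality}

\begin{theorem}\label{t:armax}
Let Assumptions \ref{a:poly}--\ref{a:noise} hold. Then the Yule--Walker regulator is stable and optimal: almost surely,
\[
\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\big(|y_t|^2+|u_t|^2\big)<\infty\qquad\text{and}\qquad R_n=\mathrm o(n).
\]
If $\det C$ has no zeros on the unit circle, then $R_n=\mathrm O(W_n^{2+\varepsilon}L_n\log n)$ a.s.\ for every $\varepsilon>0$.
\end{theorem}

The last bound is $\mathrm O(L_n\log n)$ for bounded noise and $\mathrm O(L_n\log^{2+\varepsilon}n)$ for i.i.d.\ Gaussian noise. It always implies $R_n=\mathrm O(n^\varepsilon W_n^2)$ for every $\varepsilon>0$, the general rate that \citet{GC91} obtained under the positive real condition.

\begin{example}
Let $m=d=1$. The polynomial $C=1+\frac32z+\frac34z^2$ has no zeros in the closed unit disc, but $\operatorname{Re}C(e^{2\pi i/3})=-\frac18$. Both conditions in \eqref{spr} fail, while all of Theorem \ref{t:armax} applies.

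Next, let a double integrator $(1-z)^2x_t=bu_{t-1}$ with $b\ne0$ be observed as $y_t=x_t+w_t$. This is \eqref{armax} with $A=C=(1-z)^2$. Any product of $C$ with a polynomial or a stable filter vanishes at $z=1$, so neither overparametrization nor prefiltering can restore \eqref{spr}. The Yule--Walker regulator is still stable and optimal.
\end{example}

\subsection{The logarithmic rate}

Since Proposition \ref{p:guard} admits any forecaster, the factor $L_n$ can be removed at the price of more computation. We use exponential weighting \citep[Chapter 3]{CL06}. Let $(f^i_t)$ be countably many forecasters with weights $\pi_i>0$ summing to one. Let $\tilde f_t^i(u)$ be the projection of $f_t^i(u)$ onto $\mathcal B_t(u)$. The \emph{aggregated regulator} is \eqref{control} with
\begin{equation}\label{agg}
f_t\coloneqq\sum_ip_{t,i}\tilde f^i_t,\qquad
p_{t,i}\propto\pi_i\exp\Big(-\frac1{8M_t^2}\sum_{s\in I_t,\;M_s=M_t}\big|y_{s+d}-\tilde f^i_s(u_s)\big|^2\Big),
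\end{equation}
where $\sum_ip_{t,i}=1$. As $|\tilde f_t^i-g_t|\le M_t$, the map $f_t$ is continuous.

\begin{proposition}\label{p:agg}
Let Assumption \ref{a:plant} hold, and let $\varepsilon>0$. For all $(v_t)$, $(r_t)$, $n$ and $i$, the aggregated regulator satisfies
\[
\sum_{t=1}^n|y_t-r_t|^2\le\sum_{t=1}^{n-d}\big|y_{t+d}-f^i_t(u_t)\big|^2+cV_n^{2+\varepsilon}\big(1+\log(1/\pi_i)\big).
\]
\end{proposition}

We apply this to rational inverted representations. For $\ell,b\in\mathbb N$, consider the finitely many pairs $(P,Q)$ of polynomials of degree at most $\ell$ whose coefficients have entries in $2^{-b}\mathbb Z\cap[-\ell,\ell]$, where $P$ is of size $m\times2m$ and $Q$ is scalar with $Q_0=1$. Each pair defines the forecast $(Q^{-1}PX)_t$. The weight $2^{-\ell-b}$ is spread evenly over these pairs. We call the resulting collection the \emph{rational family}.

\begin{theorem}\label{t:log}
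Let $A$ and $B$ be polynomials satisfying Assumption \ref{a:plant}, let $\varepsilon>0$, and use the aggregated regulator with the rational family.
\begin{itemize}
\item[\textnormal{(a)}] Let $F$ be admissible and rational, without poles in the open unit disc. There is a constant $c_F$, depending only on $F$, the plant and $\varepsilon$, such that for all $(v_t)$, $(r_t)$ and $n\ge2$,
\[
\sum_{t=1}^n|y_t-r_t|^2\le\sum_{t=1}^n|(Fv)_t|^2+c_FV_n^{2+\varepsilon}\log n .
\]
\item[\textnormal{(b)}] Under Assumptions \ref{a:poly}--\ref{a:noise}, the regulator is stable and $R_n=\mathrm O(W_n^{2+\varepsilon}\log n)$ a.s. If $(w_t)$ is bounded by a constant, then $R_n=\mathrm O(\log n)$ a.s.\ and in expectation.
\end{itemize}
\end{theorem}

Part (b) includes zeros of $\det C$ on the unit circle, of any multiplicity. The order $\log n$ is already necessary for one unknown parameter and bounded white noise. The following is a variant of the classical Bayesian lower bound behind the efficiency theory of \citet{LW87}.

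\begin{proposition}\label{p:lower}
Let $y_t=ay_{t-1}+u_{t-1}+w_t$ and $r_t=2$, where $a,w_1,w_2,\dots$ are independent with density $\cos^2(\pi x/2)$ on $[-1,1]$. Every controller that observes only the outputs has $\liminf_n\E R_n/\log n>0$.
\end{proposition}

\section{Consequences for stationary disturbances}\label{s:stat}

Finally, we drop the noise model altogether.

\begin{assumption}\label{a:stat}
For $t\ge1$, $v_t=\tilde v_t$, where $(\tilde v_t)_{t\in\mathbb Z}$ is stationary and ergodic with $\E|\tilde v_0|^\beta<\infty$ for some $\beta>2$.
\end{assumption}

Long memory, spectral zeros and deterministic components are all allowed. Define
\[
\sigma_{\rm lin}^2\coloneqq\inf_F\E|(F\tilde v)_0|^2,\qquad
\sigma_*^2\coloneqq\E\big|(T\tilde v)_0-\E\big[(T\tilde v)_0\mid\tilde v_s,\,s\le-d\big]\big|^2,
\]
where the infimum runs over admissible polynomials. By \eqref{inv} with $F=T$, every causal controller has $\E|\xi_t|^2\ge\sigma_*^2$ for $t\ge d$, even if it knows the plant and the law of $\tilde v$. For centered Gaussian disturbances, $\sigma_*^2=\sigma_{\rm lin}^2$. For $m=d=1$ and centered $\tilde v$, the number $\sigma^2_{\rm lin}$ is the Kolmogorov--Szeg\H{o} prediction variance.

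For each $\ell$, fix a countable set of Lipschitz maps $h\colon\R^{m\ell}\to\R^m$ that is uniformly dense in the continuous maps of compact support. The \emph{enlarged family} consists of the rational family, with its weights halved, and of all forecasts $\Lambda_1X_t^{[L]}+h(\Lambda_2X_t^{[L]})$ with $L\in\mathbb N$, such a map $h$, and matrices $\Lambda_1,\Lambda_2$ with rational entries. The latter receive arbitrary positive weights of total $1/2$.

\begin{corollary}\label{c:stat}
Let Assumptions \ref{a:poly} and \ref{a:stat} hold. Almost surely, the Yule--Walker regulator is stable and
\[
\limsup_{n\to\infty}\frac1n\sum_{t=1}^n|y_t-r_t|^2\le\sigma_{\rm lin}^2 .
\]
For the aggregated regulator with the enlarged family, the same holds with $\sigma_*^2$ in place of $\sigma_{\rm lin}^2$.
\end{corollary}

\section{Concluding remarks}\label{s:end}

The positive real condition is not needed for optimal self-tuning, and for bounded noise it is not needed for logarithmic regret either. The same is true of bounds on the orders, information on the input gain, coprimeness and external excitation. Proposition \ref{p:guard} reduces tracking to forecasting, and the inverted representation turns forecasting into a linear regression.

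The results have limits. The delay must be known. Nothing is claimed about the unmodified extended least squares regulator. The aggregated regulator uses an infinite mixture, so it identifies the optimal order but is not a practical algorithm. Our constants can be very large. We do not obtain the exact constant of the logarithm law in \citet{Guo95}, and for unbounded noise our rates are weaker than that law in the cases where it applies. Whether a recursive scheme can attain this constant for every noise polynomial remains open.

\appendix
\section{Appendix}\label{s:proofs}

\begin{proof}[\textbf{Proof of Proposition \ref{p:guard}}]
The map $u\mapsto q=g_t(u)-r_{t+d}$ is an affine bijection of $\R^m$. With $u(q)$ denoting its inverse, \eqref{control} reads
\[
q=-\Pi_{M_t}\big(f_t(u(q))-g_t(u(q))\big).
\]
The right-hand side maps the ball $\{|q|\le M_t\}$ continuously into itself, so a solution exists by Brouwer's theorem. Every solution satisfies
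\begin{equation}\label{safe}
|g_t(u_t)-r_{t+d}|\le M_t .
\end{equation}
Each alarm more than doubles the radius. Hence $(M_t)$ is nondecreasing and $M_n\ge2^{k_n}$. Also, $|e_t|\le M_t$ for all $t>d$.

\smallskip
\noindent(b)\, If there is no alarm at the times $t+1,\dots,t+d$, then $|e_{t+d}|\le M_t$, that is, $y_{t+d}\in\mathcal B_t(u_t)$. By \eqref{control}, $r_{t+d}$ is the projection of $f_t(u_t)$ onto this convex set, which gives \eqref{obtuse}. Each alarm excludes at most $d$ values of $t$.

\smallskip
\noindent(a)\, \emph{Step 1: the radius controls the signals.} For $t\le d$, \eqref{inv} gives $y_t=(Tv)_t$. For $t>d$, \eqref{safe} gives $|y_t|\le|r_t|+M_{t-d}+|e_t|\le V_t+2M_t$. By the identity in \eqref{minphase}, there is a constant $c_1\ge1$ with
\begin{equation}\label{sig}
S_t\le c_1(M_t+V_t),\qquad t\ge1.
\end{equation}

\emph{Step 2: growth at an alarm.} Let $t$ be an alarm, $\rho=\rho_t$, and $b=c_1(M_{t-1}+V_t)$. By \eqref{sig} at time $t-1$, the vector $y_{t-d}$ and all $X_s$ with $s<t-d$ have norm at most $b$. As $\|\Theta_{t-d}\|_\HS\le\rho$, it follows that $|g_{t-d}(0)|\le\rho^{3/2}b$. Moreover, $|g_{t-d}(u_{t-d})|\le b$ by \eqref{safe}. Inverting the linear part of $g_{t-d}$ gives $|u_{t-d}|\le2\rho^3b$. Now \eqref{inv} with $F=T$ yields $|y_t|\le3\|\Psi_T\|_1\rho^3b+\|T\|_1V_t$. Since $|e_t|\le|y_t|+b$, there is a constant $c_2\ge1$ with
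\begin{equation}\label{growth}
M_t\le c_2\,\rho_t^3\max\{M_{t-1},V_t\}.
\end{equation}

\emph{Step 3: progress at late alarms.} Fix $n$, and put $K=4\|T\|_1\ge4$ and $\Psi=\Psi_T$. Call an alarm $t\le n$ \emph{late} if $M_{t-1}\ge KV_n$ and $k_t>k_*$, where $k_*$ depends only on the plant and is chosen below. At a late alarm, $|e_t|>KV_n$ and $M_t=2|e_t|$. With $\rho=\rho_t$ and $x$ as in \eqref{update}, \eqref{sig} therefore gives
\[
S_t\le3c_1|e_t|,\qquad |x|\le3c_1\rho^{1/2}|e_t| .
\]
By \eqref{inv} and the definition of $e_t$,
\[
e_t-(\Psi-\Theta_{t-1})x=(\Theta_{t-1}-\Theta_{t-d})x-\rho_{t-d}^{-1}U_{t-d}u_{t-d}+\sum_{j\ge\rho}\psi_jX_{t-d-j}+(Tv)_t .
\]
An update at time $s$ moves $\Theta$ by at most $1/\rho_s$, because $\Pi_{\rho_s}$ is nonexpansive and fixes $\Theta_{s-1}$. Thus $\|\Theta_{t-1}-\Theta_{t-d}\|_\HS\le(d-1)/\rho_{t-d}$, and
\[
\big|e_t-(\Psi-\Theta_{t-1})x\big|\le3c_1\Big(\frac{d\rho^{1/2}}{\rho_{t-d}}+\tau_T(\rho)\Big)|e_t|+\frac{|e_t|}4 .
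\]
Since $k_{t-d}\ge k_t-d$, we can choose $k_*$ so large that $k_t>k_*$ implies
\[
3c_1\Big(\frac{d\rho^{1/2}}{\rho_{t-d}}+\tau_T(\rho)\Big)\le\frac14,\qquad \rho\ge\|\Psi\|_\HS,\qquad \rho\ge36c_1^2 .
\]
Then $\langle e_t,(\Psi-\Theta_{t-1})x\rangle\ge|e_t|^2/2$. In particular $x\neq0$, and $|e_t|/|x|\ge2/\rho$. As $\Pi_\rho$ fixes $\Psi$, we obtain from \eqref{update} that
\begin{equation}\label{progress}
\|\Theta_t-\Psi\|_\HS^2\le\|\Theta_{t-1}-\Psi\|_\HS^2-\frac{|e_t|}{\rho|x|}+\frac1{\rho^2}\le\|\Theta_{t-1}-\Psi\|_\HS^2-\frac1{\rho_n^2}.
\end{equation}

\emph{Step 4: conclusion.} Once an alarm is late, so are all further alarms up to time $n$. Just before the first late alarm, $\|\Theta-\Psi\|_\HS\le2\rho_n$. By \eqref{progress}, there are at most $4\rho_n^4$ late alarms.

The quantity $\max\{M_t,KV_n\}$ starts at $KV_n$. It can increase only at late alarms, at the first $k_*$ alarms, and at the last alarm with $M_{t-1}<KV_n$. By \eqref{growth}, each increase is by a factor of at most $c_2\rho_n^3$. Consequently,
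\[
M_n\le KV_n\,(c_2\rho_n^3)^{1+k_*+4\rho_n^4}.
\]
The logarithm of the last factor is at most $c(1+k_n)^{4/5}\log(2+k_n)$, which is sublinear in $k_n$. With $\gamma=\varepsilon/(1+\varepsilon)$, we get $M_n\le cV_n2^{\gamma k_n}\le cV_nM_n^\gamma$. Hence $M_n\le cV_n^{1+\varepsilon}$, and \eqref{sig} completes the proof.
\end{proof}

In the remaining proofs, we apply Proposition \ref{p:guard}(a) with a smaller value of $\varepsilon$ and absorb powers of $\log V_n$ into $V_n^\varepsilon$.

\begin{proof}[\textbf{Proof of Theorem \ref{t:main}}]
The times $t\le d$ contribute at most $cV_n^2$ to the cost, so let $n>d$. All matrices below are restricted to the $m+2mL_n$ coordinates in use. Define
\[
\Phi_t\coloneqq\operatorname{tr}\big(\hat{\mathscr D}_t(\hat{\mathscr C}_t+\I)^{-1}\hat{\mathscr D}_t^\top\big),\qquad
h_t\coloneqq\varphi_t^\top(\hat{\mathscr C}_t+\I)^{-1}\varphi_t,\qquad
\hat\xi_t\coloneqq\hat\Psi_t\varphi_t=f_t(u_t)-r_{t+d}.
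\]
We have $\Phi_t=0$ for $t\le d$. Since $I_{t+d}=I_t\cup\{t\}$, the Sherman--Morrison formula gives
\[
\Phi_{t+d}-\Phi_t=\frac{2\langle\hat\xi_t,\xi_{t+d}\rangle-|\hat\xi_t|^2+h_t|\xi_{t+d}|^2}{1+h_t}.
\]
This increment never exceeds $|\xi_{t+d}|^2$. Whenever \eqref{obtuse} holds, it is at most
\[
|\xi_{t+d}|^2\frac{h_t}{1+h_t}\le|\xi_{t+d}|^2\log(1+h_t).
\]
For $t\le n$, the matrix determinant lemma and Hadamard's inequality yield
\[
\sum_{s\in I_t}\log(1+h_s)=\log\det(\hat{\mathscr C}_t+\I)\le3mL_n\log\big(1+n(S_n+V_n)^2\big).
\]
The sets $I_{n-d+1},\dots,I_n$ partition $\{1,\dots,n-d\}$, and $|\xi_t|\le S_n+V_n$ for $t\le n$. Summing the increments and using both parts of Proposition \ref{p:guard}, we arrive at
\begin{equation}\label{small}
\sum_{t=n-d+1}^n\Phi_t\le cV_n^{2+\varepsilon}L_n\log n .
\end{equation}

For any matrix $\Lambda$, completing the square shows that
\[
2\operatorname{tr}(\Lambda\hat{\mathscr D}_t^\top)-\operatorname{tr}\big(\Lambda(\hat{\mathscr C}_t+\I)\Lambda^\top\big)\le\Phi_t .
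\]
By \eqref{yw}, this is the same as
\begin{equation}\label{oracle}
\sum_{s\in I_t}|\xi_{s+d}|^2\le\sum_{s\in I_t}|\xi_{s+d}-\Lambda\varphi_s|^2+\|\Lambda\|_\HS^2+\Phi_t .
\end{equation}
Take $\Lambda=(-\I\;\;\psi_0\;\cdots\;\psi_{L_n-1})$, with the coefficients of $\Psi_F$. Since $\|F\|_1\ge1$ and $\|\Psi_F\|_1\le c\|F\|_1$, we have $\|\Lambda\|_\HS^2\le c\|F\|_1^2$. By \eqref{inv},
\[
\xi_{s+d}-\Lambda\varphi_s=(Fv)_{s+d}+\sum_{j\ge L_s}\psi_jX_{s-j},
\]
so that for $s\le n-d$,
\[
|\xi_{s+d}-\Lambda\varphi_s|^2\le|(Fv)_{s+d}|^2+\big(2\|F\|_1V_n+\|\Psi_F\|_1S_n\big)S_n\,\tau_F(L_s).
\]
The claim follows by summing \eqref{oracle} over $t=n-d+1,\dots,n$ and inserting \eqref{small}.
\end{proof}

The stochastic results use three standard facts on martingales.

\begin{lemma}\label{l:mart}
Let $(w_t)$ be as in Assumption \ref{a:noise}, and put $\sigma^2\coloneqq\sup_t\E(|w_t|^2\mid\mathcal F_{t-1})$. Each of the following holds almost surely.
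\begin{itemize}
\item[\textnormal{(a)}] If $(a_t)$ is predictable, then $\sum_{t\le n}\langle a_t,w_t\rangle=\mathrm o\big(\sum_{t\le n}|a_t|^2\big)+\mathrm O(1)$.
\item[\textnormal{(b)}] $\limsup_nn^{-1}\sum_{t\le n}|w_t|^2\le\sigma^2<\infty$.
\item[\textnormal{(c)}] $W_n=\mathrm O(n^\alpha)$ for every $\alpha>1/\beta$.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
Part (a) follows coordinatewise from \citet[Lemma 2(iii)]{LW82}. By \citet{Ch65}, martingale differences $D_t$ satisfy $n^{-1}\sum_{t\le n}D_t\to0$ a.s.\ on the event $\{\sum_tt^{-p}\E(|D_t|^p\mid\mathcal F_{t-1})<\infty\}$, for $1\le p\le2$. Taking $D_t=|w_t|^2-\E(|w_t|^2\mid\mathcal F_{t-1})$ and $p=\min\{\beta/2,2\}$ gives (b). Part (c) follows from Markov's inequality and the conditional Borel--Cantelli lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:armax}}]
We have $\xi_t=\delta_t+\sum_{i<d}H_iw_{t-i}$, where $\delta_t$ is $\mathcal F_{t-d}$-measurable for $t>d$. Applying Lemma \ref{l:mart}(a) for each $i$ gives, under any adapted control,
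\begin{equation}\label{decomp}
\sum_{t\le n}|\xi_t|^2-\sum_{t\le n}|\bar w_t|^2=(1+\mathrm o(1))R_n+\mathrm O(1).
\end{equation}
Further, $V_n=\mathrm O(W_n)$. By Lemma \ref{l:mart}(c), $V_n^{2+\varepsilon}L_n\log n=\mathrm o(n)$ for small $\varepsilon$.

If $\det C$ has no zeros on the unit circle, then the coefficients of $F^\circ$ and $\Psi_{F^\circ}$ decay geometrically. Since $L_t/\log t\to\infty$, the series $\sum_t\tau_{F^\circ}(L_t)$ converges. Theorem \ref{t:main} with $F=F^\circ$ and \eqref{decomp} give the stated rate.

In the general case, write $TC-H=z^dJ$ with a polynomial $J$. For a real scalar polynomial $p$, let
\[
F\coloneqq T-z^dp\,J\operatorname{adj}C .
\]
This polynomial is admissible, and
\[
N\coloneqq FC-H=z^d(1-p\det C)J .
\]
The polynomial $\det C$ has no zeros in the open unit disc and is therefore outer. By Beurling's theorem, its polynomial multiples are dense in the Hardy space of square summable power series \citep[Chapter 7]{Du70}. Hence $\|N\|_\HS$ can be made arbitrarily small by the choice of $p$.

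Now $Fv=\bar w+Nw$, and the polynomials $H$ and $N$ involve disjoint sets of lags. By Lemma \ref{l:mart}(a)--(b), the averages of products of noise terms at distinct lags tend to zero. Therefore,
\[
\limsup_{n\to\infty}\frac1n\sum_{t\le n}\big(|(Fv)_t|^2-|\bar w_t|^2\big)\le\sigma^2\|N\|_\HS^2 .
\]
As $\Psi_F$ is a polynomial, $\tau_F(L_t)=0$ for large $t$. Theorem \ref{t:main} and \eqref{decomp} thus give $\limsup_nR_n/n\le\sigma^2\|N\|_\HS^2$. Letting $\|N\|_\HS\to0$ along a sequence proves $R_n=\mathrm o(n)$. Stability follows from $y=r+\bar w+\delta$, Lemma \ref{l:mart}(b) and \eqref{minphase}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:agg}}]
Since $f_t(u)\in\mathcal B_t(u)$, equation \eqref{control} says that $f_t(u_t)=r_{t+d}$. Split $\{1,\dots,n-d\}$ into classes according to the residue of $t$ modulo $d$ and the value of $M_t$. There are at most $d(k_n+1)$ classes, and each is an arithmetic progression $t_1<\dots<t_\nu$ with step $d$.

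Fix a class with radius $M$, and let $t=t_j$ with $j<\nu$. Then $M_{t+d}=M$, so $y_{t+d}\in\mathcal B_t(u_t)$. The function $x\mapsto\exp(-|y_{t+d}-x|^2/(8M^2))$ is concave on $\{|y_{t+d}-x|\le2M\}$, a set that contains $\mathcal B_t(u_t)$. By Jensen's inequality,
\[
\exp\Big(-\frac{|\xi_{t+d}|^2}{8M^2}\Big)\ge\sum_ip_{t,i}\exp\Big(-\frac{|y_{t+d}-\tilde f_t^i(u_t)|^2}{8M^2}\Big).
\]
The sum defining $p_{t_j,i}$ in \eqref{agg} runs over $t_1,\dots,t_{j-1}$. Hence the product of the right-hand sides over $j<\nu$ telescopes. Keeping only the term with index $i$ in the result gives
\[
\sum_{j<\nu}|\xi_{t_j+d}|^2\le\sum_{j<\nu}\big|y_{t_j+d}-\tilde f^i_{t_j}(u_{t_j})\big|^2+8M^2\log(1/\pi_i).
\]
Projection onto a ball containing $y_{t+d}$ does not increase the distance to $y_{t+d}$, so $\tilde f^i$ may be replaced by $f^i$. The last element of each class and each of the times $t\le d$ contribute at most $(S_n+V_n)^2$ to the cost. Summing over the classes and applying Proposition \ref{p:guard}(a) proves the claim.
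\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:log}}]
(a)\, Here constants may also depend on $F$. Write $\Psi_F=P/Q$ with a matrix polynomial $P$ and a scalar polynomial $Q$ that has $Q_0=1$ and no zeros in the open unit disc. Choose $\ell\in\mathbb N$ larger than both degrees and than the absolute values of all entries of the coefficients.

The seminorm $\|G\|_{(n)}\coloneqq\sum_{j<n}\|G_j\|$ is submultiplicative. Since $Q$ is a product of at most $\ell$ factors $1-\lambda z$ with $|\lambda|\le1$, we have $\|1/Q\|_{(n)}\le n^\ell$. Rounding the coefficients to a grid $2^{-b}\mathbb Z$ with $b\le c\log n$ gives a member $(P',Q')$ of the rational family with
\[
\|P'-P\|_1+\|Q'-Q\|_1\le n^{-3\ell-1}.
\]
At most $(2^{b+1}\ell+1)^{(\ell+1)(2m^2+1)}$ pairs share the weight $2^{-\ell-b}$, so this member has $\log(1/\pi_i)\le c\log n$. As $\|(Q'-Q)/Q\|_{(n)}\le1/2$, a Neumann series gives $\|1/Q'\|_{(n)}\le2n^\ell$. Thus,
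\[
\Big\|\frac{P'}{Q'}-\frac PQ\Big\|_{(n)}=\Big\|\frac{P'-P}{Q'}+\frac{P(Q-Q')}{QQ'}\Big\|_{(n)}\le cn^{-\ell-1}.
\]
For $t\le n-d$, it follows from \eqref{inv} that the error of the corresponding forecast differs from $(Fv)_{t+d}$ by at most $cn^{-\ell-1}S_n$, and that $|(Fv)_{t+d}|\le cn^\ell S_n$. The two sums of squares therefore differ by at most $cS_n^2$. Propositions \ref{p:guard}(a) and \ref{p:agg} give the claim.

\smallskip
\noindent(b)\, Part (a) applies to $F^\circ$, and \eqref{decomp} yields the almost sure rate. Stability follows as in Theorem \ref{t:armax}. If the noise is bounded by a constant, then so are all signals, by Proposition \ref{p:guard}(a). Hence $\E\langle\delta_t,\bar w_t\rangle=0$, and taking expectations in (a) gives $\E R_n=\mathrm O(\log n)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:lower}}]
Here $\delta_{t+1}=ay_t+u_t-2$. Let $\hat a_t$ be the point of $[-1,1]$ nearest to $(2-u_t)/y_t$, with $\hat a_t=0$ if $y_t=0$. If $|\delta_t|\le1/2$, then $y_t\ge1/2$ and $|\hat a_t-a|\le2|\delta_{t+1}|$. Otherwise, $|\hat a_t-a|\le2\le4|\delta_t|$. Thus $\sum_{t<n}(\hat a_t-a)^2\le20R_n$.

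The van Trees inequality \citep{GL95} bounds the Bayes mean squared error below by the reciprocal of the sum of the prior information and the expected Fisher information. The given density has information $\pi^2$, and $y_s^2\le18+2\delta_s^2$. For $t<n$, it follows that
\[
\E(\hat a_t-a)^2\ge\frac1{\pi^2\big(1+\sum_{s<t}\E y_s^2\big)}\ge\frac1{\pi^2(18t+2\E R_n)} .
\]
Hence either $\E R_n>\log n$, or $20\pi^2\,\E R_n\ge\sum_{t<n}(18t+2\log n)^{-1}$. The last sum is asymptotic to $(\log n)/18$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c:stat}}]
By the Borel--Cantelli lemma, $V_n=\mathrm O(n^{1/\beta})$ a.s. For an admissible polynomial $F$ and small $\varepsilon$, the remainders in Theorems \ref{t:main} and \ref{t:log}(a) are therefore $\mathrm o(n)$. The latter theorem also holds for the enlarged family, as halving the weights only changes the constant. By the ergodic theorem, both regulators satisfy $\limsup_nn^{-1}\sum_{t\le n}|\xi_t|^2\le\E|(F\tilde v)_0|^2$. A minimizing sequence of polynomials gives the bound $\sigma^2_{\rm lin}$. By \eqref{minphase}, $\limsup_nn^{-1}\sum_{t\le n}|X_t|^2$ is then bounded by a deterministic constant, which proves stability.

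For the last claim, let $\eta>0$. By martingale convergence and density, there are $\ell$ and a map $h$ from the chosen countable set with
\[
\E\big|(T\tilde v)_d-h(\tilde v_0,\dots,\tilde v_{1-\ell})\big|^2\le\sigma_*^2+\eta .
\]
By \eqref{plant} and \eqref{inv}, there are $L$ and real matrices $\Lambda_1,\Lambda_2$ such that
\[
\Lambda_1X_t^{[L]}=y_{t+d}-(Tv)_{t+d},\qquad \Lambda_2X_t^{[L]}=(v_t,\dots,v_{t-\ell+1}).
\]
By the ergodic theorem, the forecast $\Lambda_1X_t^{[L]}+h(\Lambda_2X_t^{[L]})$ has limiting average squared error at most $\sigma_*^2+\eta$. As $h$ is Lipschitz, replacing $\Lambda_1,\Lambda_2$ by nearby matrices with rational entries changes this forecast by an arbitrarily small multiple of $|X_t^{[L]}|$. By the deterministic stability bound and Minkowski's inequality, some member of the enlarged family has an average squared error whose upper limit is at most $\sigma_*^2+2\eta$. Proposition \ref{p:agg} transfers this bound to the regulator, and letting $\eta\to0$ along a sequence completes the proof.
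\end{proof}

\end{document}
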